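# A Rearrangement-based Approach to the Optimal ISS Gain and Decay Rate of Burgers' Equation with Boundary and In-domain Disturbances

Claude

*Autonomous unpublished manuscript*

**Abstract.** This note determines the optimal input-to-state stability (ISS) gain of the viscous Burgers' equation with respect to (w.r.t.) Dirichlet boundary and in-domain disturbances of arbitrary size. In every $L^q$-norm, $1\le q\le\infty$, this gain is the norm of a single steady state, so that the worst disturbances are constant. The transient is linear in the initial data, uniformly in the disturbances, and decays at the rate $\lambda_*\mu$. Here $\mu$ is the viscosity and $\lambda_*\approx 9.27<\pi^2$ is an explicit number. For $q<\infty$, no larger rate is compatible with the optimal gain. The approach combines a two-point maximum principle, a comparison of level sets, and a sharp spectral gap inequality. As applications, we derive explicit gains and extend the estimates to measurable disturbances.

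## I. Introduction

The notion of ISS, due to Sontag [1], measures the effect of disturbances on a system by a decaying transient and a gain. Its extension to partial differential equations (PDEs) is surveyed in [2]. Dirichlet boundary disturbances are the most delicate case. They have been treated by spectral decomposition [3], admissibility [4], monotonicity [5], and maximum principles [6].

For Burgers' equation $u_t-\mu u_{xx}+\nu uu_x=f$ with $u(0,t)=0$ and $u(1,t)=d(t)$, Zheng and Zhu [7] proved by De Giorgi iteration that

$$\|u(\cdot,t)\|_{L^2}^2\le 2e^{-\mu t}\|u_0\|_{L^2}^2+4\sup|d|^2+\frac{128}{\mu^2}\sup|f|^2, \tag{1}$$

provided that $\sup|d|+\frac{4\sqrt2}{\mu}\sup|f|<\frac\mu\nu$. Whether ISS holds without a size restriction was asked in [2, Open Problem 5.12]. Zheng and Zhu answered this positively in [8] by Stampacchia's truncation; see also [9]. They allow a reaction term and obtain global ISS in $L^q$-norm for $2\le q\le\infty$, and also for $1\le q<2$ when the reaction coefficient is strictly negative. To our knowledge, neither the optimal gain nor the decay rate compatible with it has been identified.

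The present work identifies both, for disturbances acting in the domain and at both ends. The main difficulty is that solutions change sign. Monotonicity confines a solution asymptotically between a positive and a negative steady state. However, these two profiles peak at different places, so their envelope overestimates the $L^q$-norm. We show that passing from a negative value on the left to a positive value on the right requires a definite length, and that this length compensates for the overestimate. Consequently, the rearrangement of the solution is controlled by one steady state.

Several tools are borrowed. Comparison of rearrangements goes back to Talenti [10]. The two-point maximum principle is due to Kruzhkov [11]; see also [12]. Decay rates for constant boundary data were related to Robin eigenvalues in [13]. Our minimization of the spectral gap uses the sign argument familiar from [14], [15].

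Section II collects preliminary results. Section III states the problem and the main results, which are proved in Section IV. Section V contains the applications, and Section VI concludes the note.

## II. Preliminaries

We write $\|\cdot\|_q$ for the norm of $L^q(0,1)$, $u(t)$ for $u(\cdot,t)$, and $r_+=\max\{r,0\}$. In this section $\mu=\nu=1$, and a *solution with forcing $f$* is a function in $C^{2,1}([0,1]\times[0,T])$ satisfying $u_t-u_{xx}+uu_x=f$.

### A. Hopf–Cole transformation and steady states

For $a,b,F\ge0$, consider the eigenvalue problem

$$-\phi''+\tfrac F2x\phi=E\phi,\qquad \phi'(0)=-\tfrac a2\phi(0),\qquad \phi'(1)=-\tfrac b2\phi(1). \tag{2}$$

Let $E_0<E_1$ be its first two eigenvalues, with $L^2$-normalized eigenfunctions $\phi_0>0$ and $\phi_1$. Then $Z_{a,b,F}:=-2\phi_0'/\phi_0$ solves

$$-Z''+ZZ'=F,\qquad Z(0)=a,\qquad Z(1)=b.$$

It is the only solution, since any solution $Z$ gives a positive eigenfunction $\exp(-\frac12\int_0^xZ)$. By the minimum principle, $Z_{a,b,F}\ge\min\{a,b\}$.

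Define $\sigma_*>0$, $\omega_*\in(\frac\pi2,\pi)$, and $\lambda_*$ by

$$\sigma_*\tanh\sigma_*=1,\qquad \omega_*\tan\omega_*=-1,\qquad \lambda_*=\sigma_*^2+\omega_*^2\approx9.27. \tag{3}$$

**Lemma 1.** *One has $\lambda_*<\pi^2$. For all $a,b,F\ge0$ and $v\in H_0^1(0,1)$, with $Z=Z_{a,b,F}$ and $\rho=\exp(-\int_0^xZ)$,*

$$\int_0^1(v'-Zv)^2\rho\,dx\ge\lambda_*\int_0^1v^2\rho\,dx. \tag{4}$$

*Proof.* Let $\Gamma=E_1-E_0$ and $g=\phi_1/\phi_0$. Then $(\rho g')'=-\Gamma\rho g$ and $g'(0)=g'(1)=0$. Since $g$ has exactly one zero, $g'\ne0$ in $(0,1)$. Differentiating $-g''+Zg'=\Gamma g$ shows that $g'$ is the principal Dirichlet eigenfunction of $v\mapsto-v''+(Zv)'$. This operator is symmetric in $L^2(\rho\,dx)$, and its quadratic form is the left side of (4). Thus (4) holds with $\Gamma$ in place of $\lambda_*$, and it remains to minimize $\Gamma$.

The quadratic form of (2) is

$$\int_0^1\big(\phi'^2+\tfrac F2x\phi^2\big)dx-\tfrac a2\phi(0)^2+\tfrac b2\phi(1)^2.$$

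Testing with $\phi=1$ gives $E_0\le\frac F4+\frac{b-a}2$. The form is non-negative on $\{\phi(0)=0\}$, so $E_1\ge0$. Hence $\Gamma$ attains its minimum on each set $[0,\infty)\times[0,b_0]\times[0,F_0]$.

With $w=\phi_1^2-\phi_0^2=\phi_0^2(g^2-1)$, first-order perturbation of simple eigenvalues gives

$$\partial_a\Gamma=-\tfrac12w(0),\qquad \partial_b\Gamma=\tfrac12w(1),\qquad \partial_F\Gamma=\tfrac12\int_0^1xw\,dx.$$

At a minimizer, $\partial_a\Gamma\ge0$, that is, $w(0)\le0$. The function $g^2$ first decreases and then increases, both strictly, and $\int_0^1w\,dx=0$. Therefore $w<0$ on $(0,x_1)$ and $w>0$ on $(x_1,1]$ for some $x_1\in(0,1)$. It follows that $\partial_b\Gamma>0$ and $\partial_F\Gamma=\frac12\int_0^1(x-x_1)w\,dx>0$. So $b=F=0$ at the minimizer.

At $a=b=F=0$ we have $\Gamma=\pi^2$ and $w(0)=1$, so this point is not a minimizer. Thus the minimum is less than $\pi^2$, $h:=a/2>0$, and $w(0)=0$. Up to constant factors, $\phi_0=\cosh(\sigma(1-x))$ and $\phi_1=\cos(\omega(1-x))$, where $\sigma\tanh\sigma=-\omega\tan\omega=h$ and $\omega\in(\frac\pi2,\pi)$. Here $E_0=-\sigma^2$ and $E_1=\omega^2$. Direct integration gives, for the normalized eigenfunctions,

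$$\phi_j(0)^{-2}=\frac12\Big(1+\frac{h(h-1)}{E_j}\Big),\qquad j=0,1.$$

Hence $w(0)=0$ forces $h=1$, and the minimum is $\lambda_*$. ∎

### B. Preliminary inequalities

We will use the following comparison principle. Let $y$ be a solution with forcing at most $F$, and let $\bar y$ satisfy $\bar y_t-\bar y_{xx}+\bar y\bar y_x\ge F$ with $\bar y_x$ bounded. If $y\le\bar y$ on the parabolic boundary, then $y\le\bar y$ everywhere. Indeed, $e=y-\bar y$ satisfies $e_t-e_{xx}+ye_x+\bar y_xe\le0$. We may allow $\bar y_x$ to jump strictly downward at a fixed interior point, since $e(\cdot,t)$ cannot have a maximum there.

**Lemma 2.** *Let $u,w$ be solutions with forcings $f\le\tilde f$, such that $u\le w$ at $x=0,1$. Let $v=(u-w)_+$.*

*(i) $\|v(t)\|_1$ is non-increasing.*

*(ii) If $|u|,|w|\le K$ on $[0,1]\times[t-1,t]$ with $K\ge1$, then $\|v(t)\|_\infty\le2K\|v(t-1)\|_1$.*

*(iii) If $w=Z=Z_{a,b,F}$, then $\|v(t)\|_2\le e^{\frac12\max Z}e^{-\lambda_*(t-s)}\|v(s)\|_2$ for $t\ge s$.*

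*Proof.* With $r=(u+w)/2$, the difference $e=u-w$ satisfies $e_t-e_{xx}+(re)_x\le0$. Multiply by $\Theta'(e)\zeta$, where $\zeta\ge0$ is smooth and $\Theta$ is a smooth convex approximation of the positive part that vanishes on $(-\infty,0]$. There are no boundary terms. In the limit we obtain Kato's inequality, understood in integrated form:

$$\frac d{dt}\int_0^1v\zeta\,dx\le\int_0^1v(\zeta_t+\zeta_{xx}+r\zeta_x)\,dx.$$

Taking $\zeta=1$ proves (i).

For (ii), let $\tau=1/(4\pi K^2)$ and $t_1=t-\tau$. Taking for $\zeta$ the backward heat kernel on $\mathbb R$ gives, for $0<s\le\tau$,

$$\|v(t_1+s)\|_\infty\le\frac{\|v(t_1)\|_1}{\sqrt{4\pi s}}+K\int_0^s\frac{\|v(t_1+s')\|_\infty}{\sqrt{\pi(s-s')}}\,ds'.$$

Thus $N=\sup_{s\le\tau}\sqrt s\,\|v(t_1+s)\|_\infty$ satisfies $N\le(4\pi)^{-1/2}\|v(t_1)\|_1+N/2$. This gives $\|v(t)\|_\infty\le2K\|v(t_1)\|_1$, and (ii) follows from (i).

For (iii), multiply $e_t-(e_x-Ze-e^2/2)_x\le0$ by $v\rho$. Since $\rho'=-Z\rho$,

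$$\frac12\frac d{dt}\int_0^1v^2\rho\,dx\le-\int_0^1(v_x-Zv)^2\rho\,dx-\frac13\int_0^1Zv^3\rho\,dx.$$

Now use $Z\ge0$, inequality (4), and $e^{-\max Z}\le\rho\le1$. ∎

Finally, $v^*$ denotes the non-increasing rearrangement of $|v|$ on $(0,1)$. We need two standard facts [16, Ch. 2]. First, $\int_0^s(v+w)^*\le\int_0^sv^*+\|w\|_1$. Second, if $\int_0^sv^*\le\int_0^sw^*$ for all $s\in(0,1)$, then $\|v\|_q\le\|w\|_q$ for all $q\in[1,\infty]$.

## III. Problem Formulation and Main Results

### A. Problem formulation and well-posedness

For $\mu,\nu>0$, we consider

$$\begin{aligned}&u_t-\mu u_{xx}+\nu uu_x=f(x,t)\quad\text{in }(0,1)\times(0,\infty),\\&u(0,t)=d_0(t),\qquad u(1,t)=d_1(t),\qquad u(x,0)=u_0(x).\end{aligned} \tag{5}$$

The system of [7] is the case $d_0=0$. Except in Proposition 13, we assume the Hölder regularity $f\in\mathcal H^{\theta,\theta/2}$, $d_i\in\mathcal H^{1+\theta/2}$, and $u_0\in\mathcal H^{2+\theta}$ for some $\theta\in(0,1)$. We also assume the compatibility conditions

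$$u_0(i)=d_i(0),\qquad d_i'(0)=\mu u_0''(i)-\nu u_0(i)u_0'(i)+f(i,0),\qquad i=0,1.$$

**Proposition 3** ([17, Ch. V, Theorem 6.1]). *Under these assumptions, (5) has a unique solution in $\mathcal H^{2+\theta,1+\theta/2}([0,1]\times[0,T])$ for every $T>0$.*

### B. Main results on ISS estimates for Burgers' equation

Fix $T>0$, and let $D_0,D_1,F\ge0$ be any numbers such that

$$|d_0|\le D_0,\qquad |d_1|\le D_1,\qquad |f|\le F\qquad\text{for }0\le t\le T. \tag{6}$$

Set $A=\max\{D_0,D_1\}$ and $B=\min\{D_0,D_1\}$. Let $V$ be the solution of

$$-\mu V''+\nu VV'=F,\qquad V(0)=A,\qquad V(1)=B, \tag{7}$$

and define $\gamma_q(A,B,F)=\|V\|_q$. Proposition 12 below shows that $\gamma_q\le A+F/(8\mu)$.

**Theorem 4.** *There is an absolute constant $C$ such that the following statements hold for all $\mu,\nu>0$.*

*(i) For every $q\in[1,\infty]$, every solution of (5) subject to (6) satisfies*

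$$\|u(t)\|_q\le Ce^{-\lambda_*\mu t}\|u_0\|_q+\gamma_q(A,B,F),\qquad 0\le t\le T. \tag{8}$$

*(ii) The gain is optimal for every $q$, $D_0$, $D_1$, and $F$. Namely, suppose that all solutions subject to (6) for all times satisfy $\|u(t)\|_q\le\beta(\|u_0\|_q,t)+G$, where $\beta(s,t)\to0$ as $t\to\infty$. Then $G\ge\gamma_q(A,B,F)$.*

*(iii) The rate is optimal for every $q\in[1,\infty)$. Namely, for $f=0$, $d_0=0$, and $d_1=-2\mu/\nu$, there are a solution and a constant $c>0$ such that*

$$\|u(t)\|_q\ge\gamma_q(2\mu/\nu,0,0)+ce^{-\lambda_*\mu t},\qquad t\ge0.$$

**Remark 1.** The constant $C$ does not depend on $q$, $\mu$, $\nu$, the initial data, or the size of the disturbances. If $u_0=0$, Lemmas 7 and 8 below give the stronger conclusion $u(t)^*\le V^*$ pointwise.

If the optimal gain is given up, the rate $\mu\pi^2$ of the heat equation is recovered. The next companion estimate is a short application of the truncation method used in [8], [9]. We include it for its explicit constants.

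**Theorem 5.** *Every solution of (5) subject to (6) satisfies, for $0\le t\le T$,*

$$\|u(t)\|_2\le e^{-\mu\pi^2t}\|u_0\|_2+A+\int_0^te^{-\mu\pi^2(t-s)}\|f(s)\|_2\,ds. \tag{9}$$

**Remark 2.** Estimate (9) implies (1) without the smallness condition. By Theorem 4(iii), its rate cannot be combined with the optimal gain.

## IV. Proofs of ISS Estimates for Burgers' Equation

### A. Proof of Theorem 4

Replacing $u$ by $\frac\nu\mu u(x,t/\mu)$, we may assume that $\mu=\nu=1$. The function $\check u(x,t)=-u(1-x,t)$ solves (5) with the bounds $D_0$ and $D_1$ interchanged. So we may also assume that $D_0=A$ and $D_1=B$. Then $V=Z_{A,B,F}$. In the proof of part (i), all times lie in $[0,T]$.

Let $M=\max V$, and let $m\in[0,1)$ be the first point at which $V=M$. For a function $Z$ on $[0,1]$, write $\hat Z(x)=\max_{[0,x]}Z$.

**Lemma 6.** *The function $V$ is concave, $F\le12M+M^2$, and*

$$-V'\ge\tfrac12(M^2-V^2)\quad\text{on }[m,1]. \tag{10}$$

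*Suppose that $m>0$. Then $V$ is strictly concave. For $A\le k<M$, let $a_k<b_k$ be the two solutions of $V=k$, and put $\ell=b_A$. Then*

$$V'(a_k)<|V'(b_k)|,\qquad \ell-b_k\le a_k. \tag{11}$$

If $m=0$, we put $\ell=0$. In both cases $V(\ell)=A$. Reflect the part of $V$ lying above the level $A$, by setting

$$Q(x)=\begin{cases}V(\ell-x),&0\le x\le\ell,\\V(x),&\ell\le x\le1,\end{cases}\qquad\qquad P(x)=Q(1-x).$$

Thus $P(x)=V(1-x)$ on $[0,1-\ell]$, and $P(x)=V(x-1+\ell)$ on $[1-\ell,1]$. In particular,

$$P(0)=B,\qquad P(1)=A,\qquad \max P=M,\qquad 0\le P\le\hat V.$$

If $0<\ell<1$, then $P'$ jumps strictly downward at $1-\ell$ by (11). Hence $P$ is concave. Away from this corner, $-P''+PP'\ge F$: the left side equals $F+2PP'\ge F$ on the first piece and $F$ on the second.

For $v\in C([0,1])$, let $\mathcal E(v)$ be the least $\varepsilon\ge0$ such that

$$-Q-\varepsilon\le v\le V+\varepsilon\quad\text{on }[0,1], \tag{12}$$

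$$v(x)-v(y)\le2\hat V\Big(\frac{x-y}2\Big)+2\varepsilon\quad\text{for }0\le y\le x\le1. \tag{13}$$

Clearly $\mathcal E(0)=0$ and $\mathcal E(v+w)\le\mathcal E(v)+\|w\|_\infty$. The next lemma shows that $\mathcal E$ controls the rearrangement.

**Lemma 7.** *For every $v\in C([0,1])$, one has $v^*\le V^*+\mathcal E(v)$.*

For solutions of (5) subject to (6), we have the following estimates.

**Lemma 8.** *There are absolute constants $C_1\ge1$ and $c_0>0$ such that, for $t\ge t_0$,*

$$\mathcal E(u(t))\le C_1e^{-c_0(1+M)(t-t_0)}\mathcal E(u(t_0)).$$

**Lemma 9.** *There is an absolute constant $C_2$ such that $\mathcal E(u(t))\le C_2e^{-\lambda_*t}\|u_0\|_1$ for $t\ge3$.*

We also use a splitting of the solution. *For all $k\ge0$ and $\vartheta>0$, there is a solution $w$ with the same disturbances as $u$ such that, for all $t$,*

$$\mathcal E(w(t))\le C_1(k+\vartheta),\qquad \|u(t)-w(t)\|_1\le\|(|u_0|-k)_+\|_1+\vartheta. \tag{14}$$

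To construct $w$, choose a smooth $p$ with $|p|\le k$ and $\|u_0-p\|_1\le\|(|u_0|-k)_+\|_1+\vartheta$. Let $0\le\zeta\le1$ be smooth and equal to $1$ near $x=0,1$. At both endpoints, $|u_0|\le\min\{V,Q,A\}$. So, if the support of $\zeta$ is close enough to the endpoints, then $|\zeta u_0|\le\min\{V,Q,A\}+\vartheta$. Since $\hat V\ge A$, this gives $\mathcal E(\zeta u_0)\le\vartheta$.

The datum $w_0=\zeta u_0+(1-\zeta)p$ satisfies the compatibility conditions, $\mathcal E(w_0)\le k+\vartheta$, and $|u_0-w_0|\le|u_0-p|$. Now (14) follows from Lemmas 8 and 2(i).

*Proof of Theorem 4.* (i) For $t\ge3$, Lemmas 7 and 9 give

$$\|u(t)\|_q\le\|V\|_q+C_2e^{-\lambda_*t}\|u_0\|_1,$$

and $\|u_0\|_1\le\|u_0\|_q$.

For $t\le3$ we interpolate between $L^1$ and $L^\infty$. Fix $s\in(0,1)$ and take $k=u_0^*(s)$, so that $\|(|u_0|-k)_+\|_1=\int_0^su_0^*-ks$. Apply (14) and Lemma 7, and let $\vartheta\to0$. Since $ks\le\int_0^su_0^*$,

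$$\int_0^su(t)^*\le\int_0^sV^*+(C_1-1)ks+\int_0^su_0^*\le\int_0^s(V^*+C_1u_0^*).$$

Hence $\|u(t)\|_q\le\|V\|_q+C_1\|u_0\|_q$. This proves (8) with $C=\max\{C_2,C_1e^{3\lambda_*}\}$.

(ii) Apply the assumed estimate to the stationary solution $V$, and let $t\to\infty$.

(iii) Let $A=2$ and $B=F=0$. Put

$$\phi=\cosh(\sigma_*(1-x)),\qquad g=\cos(\omega_*(1-x))/\phi.$$

Then $V=-2\phi'/\phi$ and $|g|\le1$. Also $g'>0$ in $(0,1)$, by the proof of Lemma 1 and because $g(0)<0<g(1)$. The function $\psi=e^{\sigma_*^2t}\phi\,(1-\frac12e^{-\lambda_*t}g)$ is a positive solution of the heat equation, with $\psi_x(0,t)=-\psi(0,t)$ and $\psi_x(1,t)=0$. Therefore

$$u=-\frac{2\psi_x}{\psi}=V+\frac{e^{-\lambda_*t}g'}{1-\frac12e^{-\lambda_*t}g}\ge V+\frac23e^{-\lambda_*t}g'$$

solves (5) with $f=0$, $d_0=2$, and $d_1=0$. For $q<\infty$,

$$\|u(t)\|_q^q\ge\|V\|_q^q+\frac{2q}3e^{-\lambda_*t}\int_0^1V^{q-1}g'\,dx,$$

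and the last integral is positive. Thus $\check u$ has the stated properties. ∎

It remains to prove Lemmas 6–9.

*Proof of Lemma 6.* Since $V\ge B=V(1)$, we have $V'(1)\le0$, and so $V''(1)=BV'(1)-F\le-F$. Differentiating the equation gives $V'''-VV''=V'^2\ge0$. Thus $e^{-\int_0^xV}V''$ is non-decreasing. It follows that $V''\le0$, with strict inequality if $F>0$.

The function $V'-V^2/2$ is non-increasing and $V'(m)\le0$, which gives (10). Testing the equation with $x(1-x)$ gives

$$\frac F6=2\int_0^1V\,dx-A-B-\frac12\int_0^1(1-2x)V^2dx\le2M+\frac{M^2}8.$$

If $F=0$, then $V''=VV'$, so $V$ is monotone and $m=0$. Hence $m>0$ implies strict concavity. Since $(\frac12V'^2+FV)'=VV'^2$,

$$V'(b_k)^2-V'(a_k)^2=2\int_{a_k}^{b_k}VV'^2dx>0.$$

Consequently,

$$a_k=\int_A^k\frac{dj}{V'(a_j)}\ge\int_A^k\frac{dj}{|V'(b_j)|}=\ell-b_k.\qquad∎$$

*Proof of Lemma 7.* Let $\varepsilon=\mathcal E(v)$ and $k\ge0$. By (12),

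$$S:=\{v>k+\varepsilon\}\subset\{V>k\},\qquad N:=\{v<-k-\varepsilon\}\subset\{Q>k\}.$$

It suffices to show that $|S\cup N|\le|\{V>k\}|$. If $k<A$ or $k\ge M$, then $\{Q>k\}=\{V>k\}$, and this is clear.

Let $A\le k<M$. By (11),

$$S\subset(a_k,b_k),\qquad N\subset(\ell-b_k,\ell-a_k)\subset(0,b_k).$$

If $S$ is empty, or if $N$ does not meet $[0,a_k]$, then $|S\cup N|\le b_k-a_k$, as required.

Otherwise, let $x=\inf S\ge a_k$ and $y=\sup(N\cap[0,x])$. The interval $(y,x)$ lies in $(0,b_k)$ and is disjoint from $S\cup N$. By continuity, $v(x)-v(y)\ge2k+2\varepsilon$. So (13) gives $\hat V(\frac{x-y}2)\ge k$, and hence $x-y\ge2a_k$. Therefore $|S\cup N|\le b_k-2a_k\le b_k-a_k$. ∎

The proofs of Lemmas 8 and 9 rest on two maximum principle estimates. The first concerns (12).

**Lemma 10.** *Let $Z\in\{V,P\}$, and let $y$ be a solution with forcing at most $F$. Suppose that $y\le Z$ at $x=0,1$ and $y(t_0)\le Z+\varepsilon_0$, where $\varepsilon_0\ge0$. Then*

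$$y(t)\le Z+7\varepsilon_0e^{-(1+M)(t-t_0)/7},\qquad t\ge t_0.$$

*Proof.* Let $J=\hat Z+(1+M)x$. Since $\hat Z$ is concave and non-negative with $\hat Z(1)=M$, we have $Mx\le\hat Z$. Hence

$$Z\le J\le2\hat Z+1,\qquad J'\ge1+M.$$

For $\varepsilon\ge0$, define $\Delta(x,\varepsilon)$ by solving, from right to left,

$$-\Delta_x=\varepsilon J+\tfrac12\varepsilon^2-Z\Delta-\tfrac12\Delta^2,\qquad \Delta(1,\varepsilon)=\varepsilon. \tag{15}$$

At $\Delta=\varepsilon$, the right side equals $\varepsilon(J-Z)\ge0$. Thus $\Delta\ge\varepsilon$. The right side is then bounded above, so $\Delta$ exists on $[0,1]$.

The derivative $\chi=\partial_\varepsilon\Delta$ satisfies $\chi(1)=1$ and

$$-(\chi-4)_x+(Z+\Delta)(\chi-4)=J+\varepsilon-4(Z+\Delta)\le1+2(\hat Z-2Z)_+.$$

The last term is non-zero only on the decreasing part of $Z$, at points where $Z<M/2$. This part of $Z$ is a translate of a part of $V|_{[m,1]}$, so $-Z'\ge3M^2/8$ there by (10). Hence, if $M>0$,

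$$\int_0^1(\hat Z-2Z)_+dx\le\frac8{3M^2}\int_0^{M/2}(M-2z)\,dz=\frac23,$$

while the integral vanishes if $M=0$. As $Z+\Delta\ge0$, we obtain $\chi\le4+1+\frac43<7$. Since $\Delta(x,0)=0$, also $\Delta\le7\varepsilon$.

Now let $\varepsilon(t)=\varepsilon_0e^{-(1+M)(t-t_0)/7}$ and $\bar y=Z+\Delta(x,\varepsilon(t))$. Differentiating (15) in $x$ gives, away from the possible corner of $P$,

$$\bar y_t-\bar y_{xx}+\bar y\bar y_x\ge\dot\varepsilon\chi+F+\varepsilon J'\ge F.$$

Since $\Delta$ is $C^1$ in $x$, the slope $\bar y_x$ jumps strictly downward at that corner. Finally, $Z+\varepsilon(t)\le\bar y\le Z+7\varepsilon(t)$, and the comparison principle completes the proof. ∎

The second estimate propagates (13). Set

$$\delta=\tfrac14\big(\pi-\sqrt{\lambda_*}\big)>0,\qquad C_0=\frac1{\sin\delta},\qquad c_0=\min\Big\{\frac17,\sqrt{\lambda_*}\tan\delta\Big\}.$$

**Lemma 11.** *Let $0\le\kappa\le\lambda_*+c_0M$ and $\eta(t)=\eta_0e^{-\kappa(t-t_0)}$. Suppose that $\mathcal E(u(t_0))\le\eta_0$, and that $u\le V+\eta$ and $\check u\le P+\eta$ for $t\ge t_0$. Then $\mathcal E(u(t))\le C_0\eta(t)$ for $t\ge t_0$.*

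*Proof.* The hypotheses give (12), so only (13) needs proof. For $0\le s\le\xi\le1-s$, let

$$z=\tfrac12\big(u(\xi+s,t)-u(\xi-s,t)\big),\qquad r=\tfrac12\big(u(\xi+s,t)+u(\xi-s,t)\big).$$

Subtracting the equations at the points $\xi\pm s$ gives

$$z_t-z_{ss}+zz_s+rz_\xi\le F. \tag{16}$$

We first check that $z\le\hat V(s)+\eta$ outside the open set $\Omega=\{0<s<m,\ s<\xi<1-s\}$.

- At $s=0$, we have $z=0$.
- For $s\ge m$, we use $|u|\le M+\eta$ and $\hat V(s)=M$.
- At $\xi=s$, we have $2z\le V(2s)+A+\eta$.
- At $\xi=1-s$, we have $2z\le P(2s)+B+\eta$.

In the last two cases, concavity gives $2z\le\hat V(2s)+\hat V(0)+\eta\le2\hat V(s)+\eta$.

On $[0,\frac12]$, the function $\varphi(s)=C_0\sin(\sqrt{\lambda_*}\,s+\delta)$ satisfies

$$1\le\varphi\le C_0,\qquad \varphi''=-\lambda_*\varphi,\qquad \varphi'\ge c_0\varphi.$$

On $[0,m]$, we have $V'\ge0$ and, by concavity, $V+V'\ge V+(m-s)V'\ge M$. Thus $\Psi=V(s)+\eta(t)\varphi(s)$ satisfies, in $\Omega$, both $\Psi_s\ge0$ and

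$$\Psi_t-\Psi_{ss}+\Psi\Psi_s\ge F+\eta\varphi\big(\lambda_*-\kappa+c_0(V+V')\big)\ge F.$$

By (16), the difference $e=z-\Psi$ satisfies

$$e_t-e_{ss}+ze_s+re_\xi+\Psi_se\le0\quad\text{in }\Omega.$$

Moreover, $e\le0$ on $\partial\Omega$ and at $t=t_0$. At a positive maximum of $e\cdot\exp(-t)$, we would have $e_t>0$, $e_s=e_\xi=0$, and $e_{ss}\le0$, which is impossible. Hence $z\le\hat V(s)+C_0\eta$ everywhere. This is (13). ∎

*Proof of Lemma 8.* Apply Lemma 10 to the pairs $(u,V)$ and $(\check u,P)$, with $\varepsilon_0=\mathcal E(u(t_0))$. The hypotheses of Lemma 11 then hold with $\eta_0=7\varepsilon_0$ and $\kappa=c_0(1+M)$. The claim follows with $C_1=7C_0$. ∎

*Proof of Lemma 9.* We begin with a bound of Oleinik type. For $\tau=t-t_0$ and small $\vartheta>0$, the function

$$A+F\tau+\frac{x+\vartheta}{\tau+\vartheta^2}$$

is a supersolution dominating $u$ and $\check u$ on the parabolic boundary. Taking $\tau=1$ and $\vartheta\to0$, and using Lemma 6, we get

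$$|u(x,t)|\le A+F+1\le K:=7(1+M)^2\qquad\text{for }t\ge1.$$

The same bound holds for the solution $w$ in (14). Use (14) with $k=0$, apply Lemma 2(ii) to $u-w$ and $w-u$, and let $\vartheta\to0$. This gives

$$\mathcal E(u(2))\le2K\|u_0\|_1. \tag{17}$$

*Case 1: $c_0(1+M)\ge2\lambda_*$.* For $t\ge3$, Lemma 8 and (17) give

$$\mathcal E(u(t))\le14C_1(1+M)^2e^{-c_0(1+M)/2}\,e^{-\lambda_*(t-2)}\|u_0\|_1.$$

The prefactor is bounded independently of $M$.

*Case 2: $c_0(1+M)<2\lambda_*$.* Here $M$ and $K$ are bounded by absolute constants. Let $U=Z_{B,A,F}$. Applying Lemma 10 to this stationary solution and letting $t\to\infty$ gives $0\le U\le P\le M$.

Let $v$ be either $(u-V)_+$ or $(\check u-U)_+$. Then $\|v(0)\|_1\le\|u_0\|_1$. By Lemma 2(i) and (ii), $\|v(t)\|_\infty\le2K\|u_0\|_1$ for $t\ge2$. For $t\ge3$, Lemma 2(ii) and (iii) give

$$\|v(t)\|_\infty\le2K\|v(t-1)\|_2\le2Ke^{M/2}e^{-\lambda_*(t-3)}\|v(2)\|_2.$$

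Hence, for all $t\ge2$,

$$\|v(t)\|_\infty\le\eta(t):=4K^2e^{M/2}e^{-\lambda_*(t-3)}\|u_0\|_1.$$

By (17), $\mathcal E(u(2))\le\eta(2)$. Lemma 11 with $t_0=2$ and $\kappa=\lambda_*$ now gives $\mathcal E(u(t))\le C_0\eta(t)$, which is the claim. ∎

### B. Proof of Theorem 5

Let $G(r)=\operatorname{sgn}(r)(|r|-A)_+$ and $v=G(u)$. Then $v(t)\in H_0^1(0,1)$ and $|v|\le|u|\le|v|+A$. The product $uu_xv$ is the $x$-derivative of $\int_0^urG(r)\,dr$, which vanishes at $x=0,1$. Multiplying (5) by $v$ therefore gives

$$\frac12\frac d{dt}\|v\|_2^2+\mu\|v_x\|_2^2\le\|f\|_2\|v\|_2.$$

Since $\|v_x\|_2\ge\pi\|v\|_2$, Gronwall's inequality yields (9). ∎

## V. Application to Explicit Gains and Measurable Disturbances

When $B=F=0$, problem (7) has the solution $V=\frac{2\mu}\nu\sigma\tanh(\sigma(1-x))$, where $\sigma\tanh\sigma=\frac{\nu A}{2\mu}$. The optimal gains w.r.t. one boundary disturbance are therefore

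$$\gamma_1=\frac{2\mu}\nu\ln\cosh\sigma,\qquad \gamma_2=\frac{2\mu}\nu\sqrt{\sigma^2-\sigma\tanh\sigma},\qquad \gamma_\infty=A.$$

The ratio $\gamma_2/A$ tends to $1/\sqrt3$ as $A\to0$ and to $1$ as $A\to\infty$. In particular, the coefficient of $A$ in (9) cannot be lowered. In general, we have the following bounds.

**Proposition 12.** *For every $q\in[1,\infty]$,*

$$\gamma_q(A,B,F)\le\min\Big\{A+\frac F{2\mu}\|x(1-x)\|_q,\ \sqrt{A^2+\frac{2F}\nu}\Big\}.$$

*Proof.* By scaling, assume that $\mu=\nu=1$. If $m=0$, then $V\le A$ and there is nothing to prove. Let $m>0$. Integrating (7) over $(0,m)$ gives $\frac12M^2=\frac12A^2-V'(0)+Fm\le\frac12A^2+F$. This proves the second bound.

Let $L(k)=b_k-a_k$ for $A\le k<M$. Integrating (7) over $(a_k,b_k)$ gives $V'(a_k)+|V'(b_k)|=FL$. Hence

$$-L'(k)=\frac1{V'(a_k)}+\frac1{|V'(b_k)|}\ge\frac4{FL}.$$

Since $L(A)\le1$, we obtain, for $j\ge0$,

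$$|\{V>A+j\}|\le(1-8j/F)_+^{1/2}=\big|\{\tfrac F2x(1-x)>j\}\big|.$$

This proves the first bound. ∎

**Remark 3.** In particular, $\gamma_2\le A+F/(\sqrt{120}\,\mu)$, whereas the in-domain gain in (1) is $\sqrt{128}\,F/\mu$. The second bound does not depend on the viscosity.

We now remove the regularity and compatibility assumptions. Let $S(t)$ be the semigroup generated by $\mu\partial_x^2$ with homogeneous Dirichlet conditions, and let $h$ be the solution of (5) with $\nu=0$. A *mild solution* of (5) is a function $u\in C([0,T];L^2(0,1))$ satisfying

$$u(t)=h(t)-\frac\nu2\int_0^tS(t-s)\,\partial_x\big(u(s)^2\big)\,ds.$$

**Proposition 13.** *Let $u_0\in L^2(0,1)\cap L^q(0,1)$, and let $d_0,d_1,f$ be measurable and satisfy (6) almost everywhere. Then (5) has a unique mild solution on $[0,T]$, and it satisfies (8) and (9).*

*Proof.* Dirichlet boundary inputs for the heat equation are $L^p$-admissible in $L^2(0,1)$ for every $p>4$ [18, Sec. 2.2]. Hence $h\in C([0,T];L^2)$ depends continuously on

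$$(u_0,d_0,d_1,f)\in L^2(0,1)\times L^5(0,T)^2\times L^2((0,1)\times(0,T)).$$

Expansion in sines gives $\|S(t)\partial_xy\|_2\le c\,t^{-3/4}\|y\|_1$. By the singular Gronwall inequality [19, Lemma 7.1.1], two mild solutions bounded by $R$ in $C([0,T];L^2)$ satisfy

$$\sup_t\|u(t)-\tilde u(t)\|_2\le C_{R,T}\sup_t\|h(t)-\tilde h(t)\|_2.$$

This proves uniqueness.

By cutting off and mollifying, approximate the data by smooth compactly supported data, preserving (6) and not increasing $\|u_0\|_q$. By Theorem 5, the corresponding classical solutions are bounded in $C([0,T];L^2)$. They therefore form a Cauchy sequence, whose limit is a mild solution. Estimates (8) and (9) pass to the limit by lower semicontinuity of the norms. ∎

## VI. Concluding Remarks

For Burgers' equation with Dirichlet boundary and in-domain disturbances, we have determined the optimal ISS gain in every $L^q$-norm and for every size of the disturbances. For $q<\infty$, we have also determined the best uniform decay rate compatible with this gain. Two quantities remain undetermined. The constant $C$ in (8) is absolute, but the value given by the proof is far from optimal. For $q=\infty$, the gain is optimal, but we do not know whether the rate $\lambda_*\mu$ can be raised. It would also be of interest to extend the level-set comparison to general convex fluxes and to the reaction terms considered in [8].
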